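\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\E}{\mathbf E_{\upsilon}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\dom}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The weighted Kato problem without stopping times]
{The Kato problem for weighted operators of higher order:
a proof without stopping times}
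\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kato square root estimate for parabolic and
elliptic operators of order $2m$ with measurable coefficients and
$A_2$-degeneracy. The cone decomposition, the stopping time argument and the
Carleson measure estimate are replaced by one recursion for positive
matrices, whose traces telescope. No dyadic cubes and no Poincar\'e
inequality are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $m,n\ge1$, let $w=w(x)$ be a weight in $A_2(\R^n)$, and put
$d\upsilon=w(x)\,dx\,dt$. This paper concerns the operators
\begin{equation}\label{eq:H}
\cH=\partial_t+\cL,\qquad
\cL=(-1)^m\sum_{|\alpha|=|\beta|=m}w^{-1}\partial^\alpha
(a_{\alpha,\beta}\partial^\beta),
\end{equation}
where the $a_{\alpha,\beta}$ are complex measurable functions of
$(t,x)\in\R^{n+1}$. Write $\nabla^mu=(\partial^\alpha u)_{|\alpha|=m}$ and
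$A=(w^{-1}a_{\alpha,\beta})$. The energy space $\E$ consists of those $u$
for which $u$, $\nabla^mu$ and $D_t^{1/2}u$ lie in
$L^2_\upsilon=L^2(\R^{n+1},d\upsilon)$. We assume that, for some
$c_1,c_2>0$, the G\aa rding inequality
\begin{equation}\label{eq:garding}
\re\int A\nabla^mu\cdot\overline{\nabla^mu}\,d\upsilon
\ge c_1\int|\nabla^mu|^2\,d\upsilon\qquad(u\in\E)
\end{equation}
holds, and that
\begin{equation}\label{eq:bounded}
|A(t,x)\xi|\le c_2|\xi|\qquad\text{for all vectors }\xi
\text{ and a.e. }(t,x).
\end{equation}
(Replacing $u$ by $\bar u$ shows that \eqref{eq:garding} is unchanged if $A$
is transposed.) Our purpose is to give a simpler proof of the following two
theorems of Zhang \cite{Z}.

\begin{theorem}\label{thm:par}
Assume \eqref{eq:garding} and \eqref{eq:bounded}. Then an accretive form on
$\E$ realizes $\cH$ as a maximal accretive operator in $L^2_\upsilon$. The
unique maximal accretive square root of $\cH$ has domain $\E$, and
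\begin{equation}\label{eq:kato}
\|\sqrt{\cH}u\|_{L^2_\upsilon}\approx
\|\nabla^mu\|_{L^2_\upsilon}+\|D_t^{1/2}u\|_{L^2_\upsilon}\qquad(u\in\E).
\end{equation}
The constants depend only on $n,m,c_1,c_2$ and $[w]_{A_2}$.
\end{theorem}

\begin{theorem}\label{thm:ell}
Let $A=A(x)$ satisfy \eqref{eq:bounded}, and let \eqref{eq:garding} hold on
$\R^n$ for $u$ in the weighted Sobolev space $W^{m,2}_w$. Then an accretive
form on $W^{m,2}_w$ realizes $\cL$ as a maximal accretive operator in
$L^2_w=L^2(\R^n,w\,dx)$. We have $\dom(\sqrt\cL)=W^{m,2}_w$ and
$\|\sqrt\cL u\|_{L^2_w}\approx\|\nabla^mu\|_{L^2_w}$, with the same
dependence of the constants.
\end{theorem}

For $w=1$, the elliptic problem goes back to Kato \cite{K1}. It was solved
by Auscher, Hofmann, Lacey, McIntosh and Tchamitchian \cite{AHLMT} for
$m=1$, and in \cite{AHMT} for all $m$. Second order operators with an $A_2$
weight were treated by Cruz-Uribe and Rios \cite{CR}, and by first order
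methods in \cite{ARR}.

The second order parabolic estimate is due to Nystr\"om \cite{N1} for
time-independent coefficients, and to Auscher, Egert and Nystr\"om
\cite{AuEN} for general ones. Ataei, Egert and Nystr\"om \cite{AEN} found a
much simpler proof, which admits a weight, and Zhang extended it to higher
order. These last two papers are the closest to ours. Following
\cite{AHLMT}, they reduce the problem to a Carleson measure estimate. To
prove it they cover the range of the principal part by narrow cones, run a
stopping time argument on a test function for each cone, and show that the
stopping cubes miss a fixed portion of the weighted measure. Stopping times
and cone decompositions are also the tools of the local $Tb$ theorem in
\cite{R} and of recent work such as \cite{BR,N2}.

Our proof does without them. In Section~\ref{sec:op} we make the usual
reduction of \eqref{eq:kato} to the quadratic estimate
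\begin{equation}\label{eq:QE}
\sum_{\lambda\in2^{\mathbb Z}}
\|\lambda^m\cH(1+\lambda^{2m}\cH)^{-1}f\|_{L^2_\upsilon}^2\lesssim
\|\nabla^mf\|_{L^2_\upsilon}^2+\|D_t^{1/2}f\|_{L^2_\upsilon}^2
\qquad(f\in\E),
\end{equation}
which is then proved in three parts. Section~\ref{sec:I} contains one energy
estimate with an exponential weight. It produces matrices $N_\lambda(z)\ge0$
that describe the principal part at scale $\lambda$ near the point $z$. In
Section~\ref{sec:II} we replace the left side of \eqref{eq:QE} by
$\sum_\lambda\int N_\lambda P_\lambda F\cdot\overline{P_\lambda F}\,dz$,
where $F=\nabla^mf$ and $P_\lambda$ is a Gaussian average.

The new step is Lemma~\ref{lem:Tb} in Section~\ref{sec:III}. Let $q_\lambda$
be the Gaussian with $P_{2\lambda}F=q_\lambda*P_\lambda F$. Starting from
$M_\lambda=P_\lambda(w^{-1})I$ at a small scale, we define
\[
M_{2\lambda}=q_\lambda*(M_\lambda^{-1}+N_\lambda)^{-1}.
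\]
Test functions show that $M_\lambda$ stays comparable to
$P_\lambda(w^{-1})I$. This is a bound on a quadratic form, so it can be
checked one direction at a time, and no cones are needed. On the other hand,
each step lowers the trace by an amount that controls $N_\lambda$. A
telescoping sum then gives \eqref{eq:QE} directly.

This also shortens the rest of the proof. Dyadic averages enter \cite{AEN,Z}
for the sake of the stopping time. With Gaussian averages we need no
comparison of dyadic and smooth averages, no weighted Poincar\'e inequality,
and no $A_\infty$ estimate for boundary layers or stopping cubes. Apart from
standard functional analysis, the only result we quote is the
Coifman--Fefferman theorem on convolution singular integrals. It is stated in
the Appendix (Section~\ref{sec:app}), where three routine lemmas are proved.

Several ingredients are borrowed. Hidden coercivity is due to Kaplan
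\cite{Kap}. The scheme of Section~\ref{sec:op}, the splitting
\eqref{eq:split} and the separation of $t$ from $x$ follow \cite{AEN}.
Exponential conjugation is Davies' method \cite{D}, principal part
approximation goes back to Coifman and Meyer \cite{CM}, and resolvent test
functions come from \cite{AHLMT}. The last step of Lemma~\ref{lem:Tb} adapts
the Bellman function proof of the Carleson embedding theorem by Nazarov, Treil
and Volberg \cite{NTV}. See \cite{PV} for Bellman functions of heat
extensions, and \cite{CT} for matrix versions. The recursion is of the Riccati
type familiar from linear-quadratic control \cite{Kal}. We know of no earlier
use of it to prove a local $Tb$ theorem.

\section{Preliminaries}

\subsection{Notation}
Constants implicit in $\lesssim$ and $\approx$ depend only on $n,m,c_1,c_2$
and $[w]_{A_2}$. The norm and inner product of $L^2_\upsilon$ are written
$\|\cdot\|$ and $\la\cdot,\cdot\ra$, also for vector-valued functions. Let
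$p$ be the number of multi-indices of length $m$. For a Hermitian $p\times p$
matrix $N$ and $\xi\in\C^p$ we put $N[\xi]=N\xi\cdot\bar\xi$. Inequalities
between such matrices refer to these quadratic forms.

For $z=(t,x)$ and $\lambda>0$ let $\lambda\circ z=(\lambda^{2m}t,\lambda x)$,
and let $d=n+2m$. A convolution kernel $k$ on $\R^{n+1}$ is dilated by
$k_\lambda(z)=\lambda^{-d}k(\lambda^{-1}\circ z)$. Kernels $\psi(x)$ and
$\gamma(t)$ act in their own variable only, and are dilated by
$\psi_\lambda(x)=\lambda^{-n}\psi(x/\lambda)$ and
$\gamma_\lambda(t)=\lambda^{-2m}\gamma(t/\lambda^{2m})$. Sums over $\lambda$
or $\mu$ always run over the dyadic numbers $2^{\mathbb Z}$.

The substitution $y\mapsto z+\lambda\circ y$ turns $\lambda^{2m}\cH$ into an
operator of the form \eqref{eq:H} with the same $c_1$, $c_2$ and
$[w]_{A_2}$. We refer to this as \emph{rescaling}.

\subsection{Weights}
The condition $w\in A_2$ means that
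\[
[w]_{A_2}=\sup_Q|Q|^{-2}\,w(Q)\,w^{-1}(Q)<\infty,
\]
where $Q$ runs over the cubes of $\R^n$, $w(Q)=\int_Qw$ and
$w^{-1}(Q)=\int_Qw^{-1}$. For $Q_j=[-j,j]^n$ and $i,j\ge1$ it gives
$w(Q_i)\,w^{-1}(Q_j)\le[w]_{A_2}(2ij)^{2n}$. In particular, elements of
$L^2_\upsilon$ are tempered distributions. Moreover, for $\delta>0$ and
$k(z)=e^{-\delta|z|}$,
\begin{equation}\label{eq:A2}
(k_\lambda*w)(z)\,(k_\lambda*w^{-1})(z)\le C(n,\delta)[w]_{A_2}
\qquad(\lambda>0,\ z\in\R^{n+1}).
\end{equation}
To see this, rescale to $\lambda=1$, $z=0$, and use
$k\le\sum_{j\ge1}e^{-\delta(j-1)}1_{[-j,j]\times Q_j}$.

Let $g(z)=e^{-\pi|z|^2}$ and define
\[
P_\lambda F=g_\lambda*F,\qquad\sigma_\lambda=P_\lambda(w^{-1}).
\]
By \eqref{eq:A2}, $0<\sigma_\lambda<\infty$ everywhere. For
$F\in L^2_\upsilon$, the Cauchy--Schwarz inequality shows that the integral
$P_\lambda F$ converges absolutely at every point, and that
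$|P_\lambda F|^2\le\sigma_\lambda P_\lambda(|F|^2w)$. Hence
\begin{equation}\label{eq:CS}
\int\frac{|P_\lambda F|^2}{\sigma_\lambda}\,dz\le\|F\|^2.
\end{equation}
Since variances add under convolution, $g_2=q*g$ for a Gaussian $q$ that is
wider than $g$ in every variable. Thus
\begin{equation}\label{eq:q}
g_{2\lambda}=q_\lambda*g_\lambda,\qquad\int q_\lambda\,dz=1,\qquad
0<q_\lambda\le\lambda^{-d}.
\end{equation}

\subsection{Weighted energy spaces}
Let $D_t^{1/2}$ and $H_t$ be the Fourier multipliers in $t$ with symbols
$|\tau|^{1/2}$ and $i\operatorname{sgn}\tau$, so that
$\partial_t=D_t^{1/2}H_tD_t^{1/2}$. Put $\DD u=(\nabla^mu,D_t^{1/2}u)$. With
the norm $(\|u\|^2+\|\DD u\|^2)^{1/2}$, the space $\E$ is a Hilbert space. It
contains $C_0^\infty(\R^{n+1})$, so the embeddings
$\E\subset L^2_\upsilon\subset\E^*$ are dense, where $\E^*$ is the antidual.
The operator $H_t$ is unitary and skew-adjoint on $L^2_\upsilon$, and commutes
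with $\DD$. By Lemma~\ref{lem:taylor},
\begin{equation}\label{eq:interp}
\|\partial^\beta u\|\lesssim\|u\|+\|\nabla^mu\|
\qquad(u\in\E,\ |\beta|\le m).
\end{equation}
So it makes no difference whether the intermediate derivatives are included in
the definition of $\E$.

\section{The parabolic operator and the reduction of \eqref{eq:kato}}
\label{sec:op}

\subsection{Maximal accretivity}
Define $\cH:\E\to\E^*$ by the bounded form
\[
(\cH u)(v)=\fa(u,v)
=\la H_tD_t^{1/2}u,D_t^{1/2}v\ra+\la A\nabla^mu,\nabla^mv\ra .
\]
This form is accretive, by \eqref{eq:garding} and the skew-adjointness of
$H_t$. As an operator in $L^2_\upsilon$, $\cH$ has the domain
$\dom(\cH)=\{u\in\E:\cH u\in L^2_\upsilon\}$.

\begin{lemma}\label{lem:res}
For $\lambda>0$, the map $1+\lambda^{2m}\cH:\E\to\E^*$ has a bounded inverse
$\cE_\lambda$, which is a contraction on $L^2_\upsilon$. The operator $\cH$ is
maximal accretive, $\dom(\cH)$ is dense in $\E$, and
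\begin{equation}\label{eq:res}
\lambda^{-m}\|f-\cE_\lambda f\|+\|\DD\cE_\lambda f\|\lesssim\|\DD f\|
\qquad(f\in\E).
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa=c_1/(1+c_2)$ and $J=1+\kappa H_t$. Then $J$ is an isomorphism of
$\E$, $\re\la u,Ju\ra=\|u\|^2$, and
\begin{equation}\label{eq:coercive}
\re\fa(u,Ju)\ge\kappa\|D_t^{1/2}u\|^2+(c_1-\kappa c_2)\|\nabla^mu\|^2
=\kappa\|\DD u\|^2 .
\end{equation}
The Lax--Milgram lemma, applied to $\la u,Jv\ra+\lambda^{2m}\fa(u,Jv)$, gives
the inverse $\cE_\lambda$. Since $L^2_\upsilon$ is dense in $\E^*$, the space
$\dom(\cH)=\cE_1L^2_\upsilon$ is dense in $\E$. Since $\fa$ is accretive,
$\cE_\lambda$ is a contraction and $\cH$ is maximal accretive. Finally,
$u=f-\cE_\lambda f$ solves $(1+\lambda^{2m}\cH)u=\lambda^{2m}\cH f$. Testing
with $Ju$ gives
$\lambda^{-2m}\|u\|^2+\|\DD u\|^2\lesssim\|\DD f\|\,\|\DD u\|$, which implies
\eqref{eq:res}.
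\end{proof}

The same construction for the form $\overline{\fa(v,u)}$ yields the resolvents
$\cE_\lambda^*$, and hence the adjoint $\cH^*$. After the reflection
$t\mapsto-t$, this is an operator \eqref{eq:H} with matrix $A(-t,x)^*$. So
every estimate proved for $\cH$ also holds for $\cH^*$.

\subsection{From \eqref{eq:QE} to \eqref{eq:kato}}
We recall some facts that hold for every maximal accretive operator
\cite[\S V.3.11]{K2}, \cite[\S3.1]{Ha}. There is a unique maximal accretive
square root $\sqrt\cH$, the space $\dom(\cH)$ is a core for it, and
$(\sqrt\cH)^*=\sqrt{\cH^*}$. With $R_s=(1+s\cH)^{-1}$ and $f\in\dom(\cH)$,
\begin{equation}\label{eq:bal}
\sqrt\cH f=\frac1\pi\int_0^\infty s^{1/2}\cH R_sf\,\frac{ds}s
=\frac8\pi\int_0^\infty R_s(1-R_s)\,s^{1/2}\cH R_sf\,\frac{ds}s .
\end{equation}
The first equality is Balakrishnan's formula. The second follows from it by
two integrations by parts, using $s\partial_sR_s=-R_s(1-R_s)$.

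Given $h\in L^2_\upsilon$, let $v_s=(1-R_s^*)h$. By accretivity,
\[
s\partial_s\|v_s\|^2=2\re\la R_s^*v_s,v_s\ra\ge2\|R_s^*v_s\|^2 .
\]
As $\|v_s\|\le2\|h\|$, we get
$\int_0^\infty\|R_s^*(1-R_s^*)h\|^2\,ds/s\le2\|h\|^2$. Pairing \eqref{eq:bal}
with $h$ therefore gives the first inequality in
\[
\|\sqrt\cH f\|^2\lesssim\int_0^\infty\|\cH R_sf\|^2\,ds
\lesssim\sum_\lambda\|\lambda^m\cH\cE_\lambda f\|^2 .
\]
For the second, let $\lambda^{2m}\le s\le(2\lambda)^{2m}$ and
$\theta=\lambda^{2m}/s$. Then $R_s=(\theta+(1-\theta)R_s)\cE_\lambda$, so that
$\|\cH R_sf\|\le\|\cH\cE_\lambda f\|$.

Now assume \eqref{eq:QE}. Then $\|\sqrt\cH f\|\lesssim\|\DD f\|$ on
$\dom(\cH)$. Since $\sqrt\cH$ is closed and $\dom(\cH)$ is dense in $\E$, we
have $\E\subset\dom(\sqrt\cH)$ and the bound holds on $\E$. The same is true
for $\cH^*$. For $f\in\dom(\cH)$, \eqref{eq:coercive} then gives
\[
\kappa\|\DD f\|^2\le|\la\sqrt\cH f,\sqrt{\cH^*}Jf\ra|
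\lesssim\|\sqrt\cH f\|\,\|\DD f\| .
\]
Since $\dom(\cH)$ is a core and $\E$ is complete, we conclude that
$\dom(\sqrt\cH)=\E$ and that \eqref{eq:kato} holds. Thus
Theorem~\ref{thm:par} follows from \eqref{eq:QE}.

\section{Proof of \eqref{eq:QE}: Part I}\label{sec:I}

For $F\in L^2_\upsilon$ with values in $\C^p$, let $\Theta_\lambda F$ be the
unique $u\in\E$ such that
\begin{equation}\label{eq:Theta}
\la u,v\ra+\lambda^{2m}\fa(u,v)=\lambda^m\la AF,\nabla^mv\ra
\qquad(v\in\E).
\end{equation}
For $0<\delta\le1$ put $\eta(z)=e^{-\delta\sqrt{1+|z|^2}}$ and
$\rho=\eta^2/\int\eta^2\,dz$. We use the local norms
\[
\|F\|_{\lambda,z}^2=\int|F(y)|^2\rho_\lambda(z-y)\,d\upsilon(y),
\qquad\text{for which}\quad\int\|F\|_{\lambda,z}^2\,dz=\|F\|^2 .
\]

\begin{lemma}\label{lem:local}
There is a $\delta$, depending only on $n,m,c_1,c_2,[w]_{A_2}$, such that
\begin{equation}\label{eq:local}
\|\Theta_\lambda F\|_{\lambda,z}\lesssim\|F\|_{\lambda,z}
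\qquad(F\in L^2_\upsilon,\ \lambda>0,\ z\in\R^{n+1}).
\end{equation}
\end{lemma}

\begin{proof}
Rescale to $\lambda=1$, $z=0$. Let $u=\Theta_1F$, $v=\eta u$ and
$X=\|v\|+\|\nabla^mv\|$. By Lemma~\ref{lem:mult}, $v$ and $\eta v$ belong to
$\E$. We have $|\partial_t\eta|\le\delta\eta$, and
$|\partial^\alpha(\eta^{\pm1})|\lesssim\delta\eta^{\pm1}$ for
$1\le|\alpha|\le m$. So Leibniz's rule and \eqref{eq:interp} give
\[
\eta\nabla^m(\eta^{-1}v)=\nabla^mv+r_1,\qquad
\eta^{-1}\nabla^m(\eta v)=\nabla^mv+r_2,\qquad
\|r_1\|+\|r_2\|\lesssim\delta X .
\]
Test \eqref{eq:Theta} with $\eta v=\eta^2u$ and take real parts. By
Lemma~\ref{lem:mult} the result is
\[
\|v\|^2-\int\frac{\partial_t\eta}{\eta}|v|^2\,d\upsilon
+\re\la A(\nabla^mv+r_1),\nabla^mv+r_2\ra
=\re\la A\eta F,\nabla^mv+r_2\ra .
\]
Applying \eqref{eq:garding} to $v$, we obtain
$X^2\lesssim\delta X^2+\|\eta F\|X$, with a constant independent of $\delta$.
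For small $\delta$ this gives $\|\eta u\|\le X\lesssim\|\eta F\|$.
\end{proof}

We fix this $\delta$. For a given $\lambda$, the norms
$\|\cdot\|_{\lambda,z}$ with different $z$ are equivalent. They define one
weighted $L^2$ space, in which $L^2_\upsilon$ is dense. Thus $\Theta_\lambda$
extends to that space, and \eqref{eq:local} remains true there. The space
contains the constants, because \eqref{eq:A2} gives
\begin{equation}\label{eq:const}
\|1\|_{\lambda,z}^2=(\rho_\lambda*w)(z)\lesssim1/\sigma_\lambda(z).
\end{equation}
We may therefore define matrices $N_\lambda(z)\ge0$, measurable in $z$, by
\begin{equation}\label{eq:N}
N_\lambda(z)[\xi]=\|\Theta_\lambda\xi\|_{\lambda,z}^2\qquad(\xi\in\C^p).
\end{equation}

\section{Proof of \eqref{eq:QE}: Part II}\label{sec:II}

\subsection{Littlewood--Paley estimates}
Fix $\varphi\in C_0^\infty(\R^n)$ with
\begin{equation}\label{eq:phi}
\int\varphi\,dx=1,\qquad\int x^\alpha\varphi\,dx=0\quad(1\le|\alpha|\le m).
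\end{equation}
Write $g(t,x)=\gamma(t)\Gamma(x)$, where $\gamma(t)=e^{-\pi t^2}$ and
$\Gamma(x)=e^{-\pi|x|^2}$. Let
$S_\lambda f=\gamma_\lambda*\varphi_\lambda*f$. Both convolutions are
uniformly bounded on $L^2_\upsilon$: the first by Young's inequality in $t$,
the second by Lemma~\ref{lem:LP}.

\begin{lemma}\label{lem:smooth}
For $f\in\E$ and $F\in L^2_\upsilon$,
\begin{align}
\sum_\lambda\Big(\lambda^{-2m}\|f-S_\lambda f\|^2
+\lambda^{2m}\|\partial_tS_\lambda f\|^2\Big)&\lesssim\|\DD f\|^2,
\label{eq:LP1}\\
\sum_\lambda\int\|S_\lambda F-P_\lambda F(z)\|_{\lambda,z}^2\,dz
&\lesssim\|F\|^2.\label{eq:LP2}
\end{align}
Inside the local norm, $P_\lambda F(z)$ is regarded as a constant function.
\end{lemma}

\begin{proof}
Write
$f-S_\lambda f=(f-\gamma_\lambda*f)+\gamma_\lambda*(f-\varphi_\lambda*f)$.
With $a=\lambda^{2m}|\tau|$ we have
\[
\lambda^{-2m}|1-\hat\gamma(\lambda^{2m}\tau)|^2
+\lambda^{2m}|\tau\hat\gamma(\lambda^{2m}\tau)|^2
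\lesssim|\tau|\min(a,a^{-1}).
\]
The sum over $\lambda$ of the right side is $\lesssim|\tau|$. By Plancherel's
theorem in $t$, the terms $f-\gamma_\lambda*f$ and $\partial_tS_\lambda f$
contribute $\lesssim\|D_t^{1/2}f\|^2$ to \eqref{eq:LP1}. For the remaining
term, note that $\psi^\alpha(x)=(-x)^\alpha\varphi(x)$ has integral zero when
$|\alpha|=m$. Taylor's formula \eqref{eq:taylor} with $j=m$, Minkowski's
inequality and Lemma~\ref{lem:LP} give
\[
\Big(\sum_\lambda\lambda^{-2m}\|f-\varphi_\lambda*f\|^2\Big)^{1/2}
\lesssim\sum_{|\alpha|=m}\int_0^1
\Big(\sum_\lambda\|\psi^\alpha_{r\lambda}*\partial^\alpha f\|^2\Big)^{1/2}dr
\lesssim\|\nabla^mf\| .
\]
This proves \eqref{eq:LP1}.

In \eqref{eq:LP2}, write out the local norm as an integral in $y$ and
substitute $z=y-\lambda\circ h$, where $h=(h_0,h')$. The left side becomes
$\int\rho(h)\sum_\lambda\|k^h_\lambda*F\|^2\,dh$, with
\begin{align*}
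k^h(t,x)&=\gamma(t)\varphi(x)-\gamma(t-h_0)\Gamma(x-h')\\
&=\big[\gamma(t)-\gamma(t-h_0)\big]\varphi(x)
+\gamma(t-h_0)\big[\varphi(x)-\Gamma(x-h')\big].
\end{align*}
Each bracket has integral zero, and its norm $\|\cdot\|_*$ from
Lemma~\ref{lem:LP} is $\lesssim(1+|h|)^{n+2}$. Apply that lemma to the first
bracket in $t$ (in dimension one, with weight $1$), and to the second in $x$.
The factors outside the brackets give convolutions that are bounded uniformly
in $h$ and $\lambda$. Hence
$\sum_\lambda\|k^h_\lambda*F\|^2\lesssim(1+|h|)^{2n+4}\|F\|^2$, which is
integrable against $\rho$.
\end{proof}

\subsection{Principal part approximation}
For $F\in L^2_\upsilon$ with values in $\C^p$, put
\begin{equation}\label{eq:cN}
\cN_\lambda(F)=\Big(\int N_\lambda(z)[P_\lambda F(z)]\,dz\Big)^{1/2}.
\end{equation}

\begin{proposition}\label{prop:pp}
For $f\in\E$,
\[
\sum_\lambda\big(\|\lambda^m\cH\cE_\lambda f\|-\cN_\lambda(\nabla^mf)\big)^2
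\lesssim\|\DD f\|^2 .
\]
\end{proposition}

\begin{proof}
Let $F=\nabla^mf$. On $\E$ we have
$\lambda^m\cH\cE_\lambda=\lambda^{-m}(1-\cE_\lambda)=\lambda^m\cE_\lambda\cH$.
Since $S_\lambda f\in\E$ and $\partial_tS_\lambda f\in L^2_\upsilon$, it
follows that
\begin{equation}\label{eq:split}
\lambda^m\cH\cE_\lambda f=\lambda^{-m}(1-\cE_\lambda)(f-S_\lambda f)
+\lambda^m\cE_\lambda\partial_tS_\lambda f+\Theta_\lambda S_\lambda F .
\end{equation}
The first two terms are controlled by \eqref{eq:LP1}, because $\cE_\lambda$ is
a contraction. For the third, \eqref{eq:N} and \eqref{eq:local} give
\[
\Big|\,\|\Theta_\lambda S_\lambda F\|_{\lambda,z}
-N_\lambda(z)[P_\lambda F(z)]^{1/2}\Big|
\lesssim\|S_\lambda F-P_\lambda F(z)\|_{\lambda,z}.
\]
By the triangle inequality in $L^2(dz)$,
\[
\big(\|\Theta_\lambda S_\lambda F\|-\cN_\lambda(F)\big)^2
\lesssim\int\|S_\lambda F-P_\lambda F(z)\|_{\lambda,z}^2\,dz .
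\]
Now sum over $\lambda$ and use \eqref{eq:LP2}.
\end{proof}

\section{Proof of \eqref{eq:QE}: Part III}\label{sec:III}

By Proposition~\ref{prop:pp}, the estimate \eqref{eq:QE} will follow from
\begin{equation}\label{eq:goal}
\sum_\lambda\cN_\lambda(F)^2\lesssim\|F\|^2\qquad(F\in L^2_\upsilon).
\end{equation}

\subsection{Reducing \eqref{eq:goal} to a testing condition}
The next lemma makes no reference to $\cH$.

\begin{lemma}\label{lem:Tb}
Let $N_\lambda(z)\ge0$, $\lambda\in2^{\mathbb Z}$, be any $p\times p$ matrices
depending measurably on $z$, and define $\cN_\lambda$ by \eqref{eq:cN}. Let
$K\ge1$. Suppose that for every dyadic $\lambda$ and every $z$:
\begin{itemize}
\item[(a)] $\sigma_\lambda(z)N_\lambda(z)\le KI$;
\item[(b)] for each unit vector $\xi\in\C^p$ there is a $\C^p$-valued
$b\in L^2_\upsilon$ with
\[
|P_\lambda b(z)-\xi|\le\frac12,\qquad
\|b\|^2+\sum_{\mu<\lambda}\cN_\mu(b)^2\le\frac{K\lambda^d}{\sigma_\lambda(z)}.
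\]
\end{itemize}
Then, with $L=2^{d+3}K$,
\[
\sum_\lambda\cN_\lambda(F)^2\le(p+1)^2L^2\|F\|^2\qquad(F\in L^2_\upsilon).
\]
\end{lemma}

\begin{proof}
For a matrix $M>0$ and vectors $v,\zeta$ we have
$2\re(v\cdot\bar\zeta)-M[\zeta]\le M^{-1}[v]$, with equality at
$\zeta=M^{-1}v$. Let $M$ and $v$ depend on $z$, convolve with $q_\lambda$, and
maximize over $\zeta$. This gives the Cauchy--Schwarz inequality
\begin{equation}\label{eq:jensen}
(q_\lambda*M)^{-1}[q_\lambda*v]\le q_\lambda*\big(M^{-1}[v]\big),
\end{equation}
valid whenever the convolutions on the left converge absolutely.

Fix a dyadic $\lambda_0$. For dyadic $\lambda\ge\lambda_0$ define
\begin{equation}\label{eq:riccati}
M_{\lambda_0}=\sigma_{\lambda_0}I,\qquad
M_\lambda'=(M_\lambda^{-1}+N_\lambda)^{-1},\qquad
M_{2\lambda}=q_\lambda*M_\lambda' .
\end{equation}
Since $\sigma_{2\lambda}=q_\lambda*\sigma_\lambda$, induction shows that
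$0<M_\lambda'\le M_\lambda\le\sigma_\lambda I$ everywhere.

\smallskip
\noindent\textbf{Step 1: The lower bound $M_\lambda'\ge L^{-1}\sigma_\lambda I$.}
For any $b\in L^2_\upsilon$ put
\[
e_\lambda=\int(M_\lambda')^{-1}[P_\lambda b]\,dz
=\int M_\lambda^{-1}[P_\lambda b]\,dz+\cN_\lambda(b)^2 .
\]
By \eqref{eq:q} and \eqref{eq:jensen},
\begin{equation}\label{eq:step}
M_{2\lambda}^{-1}[P_{2\lambda}b]
\le q_\lambda*\big((M_\lambda')^{-1}[P_\lambda b]\big).
\end{equation}
Integrating in $z$ gives $e_{2\lambda}\le e_\lambda+\cN_{2\lambda}(b)^2$. Also
$e_{\lambda_0}\le\|b\|^2+\cN_{\lambda_0}(b)^2$ by \eqref{eq:CS}. Hence
$e_\lambda\le\|b\|^2+\sum_{\mu\le\lambda}\cN_\mu(b)^2$. Now use
\eqref{eq:step} pointwise, with the bound on $q_{\lambda/2}$ from
\eqref{eq:q}. For $\lambda>\lambda_0$ and every $z$ we get
\[
M_\lambda(z)^{-1}[P_\lambda b(z)]\le(\lambda/2)^{-d}e_{\lambda/2}
\le2^d\lambda^{-d}\Big(\|b\|^2+\sum_{\mu<\lambda}\cN_\mu(b)^2\Big).
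\]
Let $\Lambda$ be the largest eigenvalue of $M_\lambda(z)^{-1}$, let $\xi$ be a
corresponding unit eigenvector, and take $b$ from (b). The left side is at
least $\Lambda|P_\lambda b(z)\cdot\bar\xi|^2\ge\Lambda/4$. Thus
$M_\lambda^{-1}\le2^{d+2}K\sigma_\lambda^{-1}I$. This bound is trivially true
for $\lambda=\lambda_0$ as well. Adding (a), we obtain
$(M_\lambda')^{-1}\le L\sigma_\lambda^{-1}I$.

\smallskip
\noindent\textbf{Step 2: The loss of trace.}
Omit the index $\lambda$. Expanding $(M')^{-1}=M^{-1}+N$ gives
\[
(M')^{-1}(M-M')(M')^{-1}=N+NMN\ge N .
\]
So $M-M'\ge M'NM'$, and Step 1 yields
\begin{equation}\label{eq:trace}
\tr(M_\lambda-M_\lambda')\ge\tr\big(N_\lambda(M_\lambda')^2\big)
\ge L^{-2}\sigma_\lambda^2\tr N_\lambda .
\end{equation}

\smallskip
\noindent\textbf{Step 3: Telescoping.}
Put
\[
s_\lambda=(p+1)\sigma_\lambda-\tr M_\lambda,\qquad
s_\lambda'=(p+1)\sigma_\lambda-\tr M_\lambda' .
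\]
Both functions lie between $\sigma_\lambda$ and $(p+1)\sigma_\lambda$, and
$s_{2\lambda}=q_\lambda*s_\lambda'$. By \eqref{eq:trace},
\[
\frac1{s_\lambda}-\frac1{s_\lambda'}
=\frac{\tr(M_\lambda-M_\lambda')}{s_\lambda s_\lambda'}
\ge\frac{\tr N_\lambda}{(p+1)^2L^2}.
\]
Let $B_\lambda=\int|P_\lambda F|^2s_\lambda^{-1}\,dz$. By \eqref{eq:CS},
$0\le B_\lambda\le\|F\|^2$. Apply \eqref{eq:jensen} with $M=s_\lambda'I$ and
$v=P_\lambda F$, integrate, and use $N[v]\le|v|^2\tr N$:
\[
B_{2\lambda}\le\int\frac{|P_\lambda F|^2}{s_\lambda'}\,dz
\le B_\lambda-\frac{\cN_\lambda(F)^2}{(p+1)^2L^2}.
\]
Sum over $\lambda\ge\lambda_0$, and let $\lambda_0\to0$.
\end{proof}

\subsection{Verifying the testing condition}
We return to the matrices \eqref{eq:N}.

\begin{lemma}\label{lem:test}
These matrices satisfy (a) and (b) of Lemma~\ref{lem:Tb} with $K\lesssim1$.
\end{lemma}

\begin{proof}
Condition (a) follows from \eqref{eq:local} and \eqref{eq:const}.

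Rescaling by a dyadic $\lambda$ shifts the dyadic scales, and changes
$\|b\|^2$ and the $\cN_\mu(b)^2$ by the Jacobian $\lambda^d$. So it suffices
to prove (b) for $\lambda=1$ and $z=0$.

The functions $\partial^\beta g$, $|\beta|=m$, are linearly independent. Hence
we can fix $\phi^\alpha\in C_0^\infty(\R^{n+1})$, $|\alpha|=m$, depending only
on $n$ and $m$, such that the matrix
$(\int g\,\partial^\beta\phi^\alpha\,dz)_{\alpha,\beta}$ is the identity. Given
a unit vector $\xi$, let $\phi=\sum_\alpha\xi_\alpha\phi^\alpha$. Then
$P_1\nabla^m\phi(0)=\xi$. The function $x\mapsto\int|\DD\phi(t,x)|^2\,dt$ is
$\lesssim1$ and vanishes outside a fixed cube $Q$. By \eqref{eq:const},
\begin{equation}\label{eq:Dphi}
\|\DD\phi\|^2\lesssim w(Q)\lesssim(\rho*w)(0)\lesssim1/\sigma_1(0).
\end{equation}

For $\varepsilon>0$ let $f=\cE_\varepsilon\phi$ and $b=\nabla^mf$. We integrate
by parts, and then use the Cauchy--Schwarz inequality with
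$|\nabla^mg|^2\lesssim g$, followed by \eqref{eq:res} and \eqref{eq:Dphi}:
\[
|P_1b(0)-\xi|=\Big|\int(f-\phi)\nabla^mg\,dz\Big|
\lesssim\|f-\phi\|\,\sigma_1(0)^{1/2}\lesssim\varepsilon^m .
\]
Fix $\varepsilon\approx1$ so small that the left side is at most $1/2$. Since
$\cH f=\varepsilon^{-2m}(\phi-f)$, \eqref{eq:res} gives
$\|\DD f\|+\|\cH f\|\lesssim\|\DD\phi\|$. Also
$\|\cH\cE_\mu f\|\le\|\cH f\|$. Therefore, by Proposition~\ref{prop:pp},
\[
\|b\|^2+\sum_{\mu<1}\cN_\mu(b)^2
\lesssim\|\DD f\|^2+\sum_{\mu<1}\mu^{2m}\|\cH f\|^2
\lesssim\|\DD\phi\|^2\lesssim1/\sigma_1(0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
Lemmas~\ref{lem:Tb} and~\ref{lem:test} give \eqref{eq:goal}, and
Proposition~\ref{prop:pp} then gives \eqref{eq:QE}. The theorem follows by
Section~\ref{sec:op}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
Section~\ref{sec:op} applies to the form
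$\int A\nabla^mu\cdot\overline{\nabla^mv}\,w\,dx$ on $W^{m,2}_w$, with $J=1$
and $\DD=\nabla^m$. So only the quadratic estimate for $\cL$ has to be proved.

The operator $\cH=\partial_t+\cL$ satisfies \eqref{eq:garding} and
\eqref{eq:bounded}. Let $f\in W^{m,2}_w$ and $u=(1+\lambda^{2m}\cL)^{-1}f$.
Choose $\chi_j\in C_0^\infty(\R)$ with $\|\chi_j\|_2=1$ and
$\|\chi_j'\|_2\to0$. Then $\|D_t^{1/2}\chi_j\|_2\to0$, so that
$\|\DD(\chi_jf)\|\to\|\nabla^mf\|_{L^2_w}$. From
\[
(1+\lambda^{2m}\cH)(\chi_ju)=\chi_jf+\lambda^{2m}\chi_j'u
\]
we get $\|\cE_\lambda(\chi_jf)-\chi_ju\|\to0$. Hence
\[
\|\lambda^m\cH\cE_\lambda(\chi_jf)\|\to\lambda^{-m}\|f-u\|_{L^2_w}
=\|\lambda^m\cL u\|_{L^2_w}.
\]
Now \eqref{eq:QE} for $\chi_jf$ and Fatou's lemma give
$\sum_\lambda\|\lambda^m\cL(1+\lambda^{2m}\cL)^{-1}f\|_{L^2_w}^2
\lesssim\|\nabla^mf\|_{L^2_w}^2$.
\end{proof}

\section{Appendix}\label{sec:app}

The three lemmas below are standard and do not involve $\cH$. We use the
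following case of the theorem of Coifman and Fefferman \cite{CF}; see also
\cite[Ch.~V, \S4]{S}. If $k$ is a Schwartz function on $\R^n$ with
\begin{equation}\label{eq:CZ}
|\hat k|\le B,\qquad|k(x)|\le B|x|^{-n},\qquad|\nabla k(x)|\le B|x|^{-n-1},
\end{equation}
then convolution with $k$ has norm at most $C(n,[w]_{A_2})B$ on $L^2_w$. By
Fubini's theorem the same bound holds on $L^2_\upsilon$.

\begin{lemma}\label{lem:LP}
Let $\psi$ be a Schwartz function on $\R^n$, and put
\[
\|\psi\|_*=\sup_x\,(1+|x|)^{n+2}\big(|\psi(x)|+|\nabla\psi(x)|\big).
\]
For all $r>0$ and $F\in L^2_\upsilon$ we have
$\|\psi_r*F\|\lesssim\|\psi\|_*\|F\|$. If $\int\psi\,dx=0$, then
\[
\sum_\lambda\|\psi_{r\lambda}*F\|^2\lesssim\|\psi\|_*^2\|F\|^2 .
\]
\end{lemma}

\begin{proof}
The kernel $\psi_r$ satisfies \eqref{eq:CZ} with $B\lesssim\|\psi\|_*$. If
$\int\psi\,dx=0$, then
$|\hat\psi(\zeta)|\lesssim\|\psi\|_*\min(|\zeta|,|\zeta|^{-1})$. Summing
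geometric series, we see that every finite sum
$k=\sum_\lambda\pm\psi_{r\lambda}$ satisfies \eqref{eq:CZ} with
$B\lesssim\|\psi\|_*$. Now average $\|k*F\|^2$ over all choices of signs.
\end{proof}

\begin{lemma}\label{lem:taylor}
Let $\varphi$ be as in \eqref{eq:phi}, and let
$\psi^\alpha(x)=(-x)^\alpha\varphi(x)$. For $1\le j\le m$, $\lambda>0$ and
every distribution $f$,
\begin{equation}\label{eq:taylor}
\varphi_\lambda*f-f=\lambda^j\sum_{|\alpha|=j}\frac j{\alpha!}
\int_0^1(1-r)^{j-1}\,\psi^\alpha_{r\lambda}*\partial^\alpha f\,dr .
\end{equation}
Consequently \eqref{eq:interp} holds, and so does its analogue in $L^2_w$.
\end{lemma}

\begin{proof}
For smooth $f$, expand $f(x-\lambda y)$ about $x$ with an integral remainder of
order $j$, and integrate against $\varphi(y)\,dy$. The terms of orders
$1,\dots,j-1$ vanish by \eqref{eq:phi}, which leaves \eqref{eq:taylor}. Both
sides are convolutions of $f$ with compactly supported distributions, so the
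identity holds for all $f$.

For $|\beta|<m$, take $f=\partial^\beta u$, $j=m-|\beta|$ and $\lambda=1$.
Since $\varphi*\partial^\beta u=(\partial^\beta\varphi)*u$, the first part of
Lemma~\ref{lem:LP} gives \eqref{eq:interp}. The argument in $L^2_w$ is the
same.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $\eta$ be a real smooth function on $\R^{n+1}$ that is bounded together
with all its derivatives. Then $\eta\E\subset\E$, and
\[
\re\la H_tD_t^{1/2}u,D_t^{1/2}(\eta^2u)\ra
=-\int\eta\,\partial_t\eta\,|u|^2\,d\upsilon\qquad(u\in\E).
\]
\end{lemma}

\begin{proof}
Leibniz's rule and \eqref{eq:interp} give $\nabla^m(\eta u)\in L^2_\upsilon$.
Multiplication by $\eta(\cdot,x)$ is bounded on $L^2(\R)$ and on $H^1(\R)$,
uniformly in $x$. By interpolation it is uniformly bounded on $H^{1/2}(\R)$, so
$\eta u\in\E$. For fixed $x$ and $h\in H^1(\R)$,
\[
\re\int H_tD_t^{1/2}h\;\overline{D_t^{1/2}(\eta^2h)}\,dt
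=\re\int\eta^2h'\bar h\,dt=-\int\eta\,\partial_t\eta\,|h|^2\,dt .
\]
The outer expressions are continuous on $H^{1/2}(\R)$, so they agree there.
Take $h=u(\cdot,x)$ and integrate against $w\,dx$.
\end{proof}

\end{document}
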